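# The complexity of universal rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $d\ge1$, we prove that recognizing the graphs that are generically universally rigid in $\mathbb R^d$ is complete for the universal theory of the reals. So these graphs have no good characterization unless $\mathrm{NP}=\mathrm{coNP}=\exists\mathbb R$. We also prove that testing a given framework for universal rigidity is polynomial-time equivalent to semidefinite feasibility, already for bipartite frameworks on the line. Finally, deciding whether a graph has a framework of given dimension with no nonzero positive semidefinite stress is $\exists\mathbb R$-complete. This determines the complexity of the optimal inertia bound of spectral graph theory and of the weak maximum likelihood threshold.

## 1. Introduction

A *framework* $(G,p)$ is a graph with its $n$ vertices placed in $\mathbb R^d$. It is *universally rigid* if every framework of $G$ with the same edge lengths, in any dimension, is congruent to it. It is *dimensionally rigid* if no such framework has an affine span of larger dimension. It is *generic* if its coordinates are algebraically independent over $\mathbb Q$. A graph is *generically universally rigid* in $\mathbb R^d$ if all its generic frameworks in $\mathbb R^d$ are universally rigid.

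Let $\hat P$ be the matrix with rows $\hat p_i=(p_i,1)$. A *stress matrix* is a symmetric $n\times n$ matrix $\Omega$ that vanishes on non-edges and satisfies $\Omega\hat P=0$. The framework is *super stable* if both of the following hold:

- some positive semidefinite (PSD) stress matrix has kernel equal to the column space of $\hat P$;
- no nonzero quadratic form on the direction space of the affine span of $p$ vanishes on all edge vectors (the *conic condition*).

Super stability implies universal rigidity [C]. For generic frameworks we have the following.

**Stress criterion** (Connelly [C], Gortler and Thurston [GT]). *A generic framework in $\mathbb R^d$ with $n\ge d+2$ vertices is universally rigid if and only if it has a PSD stress matrix of rank $n-d-1$.*

### Previous work

Connelly and Gortler [CG1] characterized the universally rigid frameworks of complete bipartite graphs and gave a polynomial-time test, extending a result of Jordán and Nguyen [JN] on the line. For general graphs, two basic problems remained.

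1. **Which graphs are generically universally rigid?** This question appears in [GT]. It is recorded as open for every $d\ge1$ in [DJS], which disproves a conjectured answer for $d=1$. By contrast, having *some* generic universally rigid framework is equivalent to generic global rigidity [CGT], and so can be tested in randomized polynomial time [GHT].
2. **How hard is it to test a given framework?** Universal rigidity is characterized by sequences of stresses [CG2]. Its complexity is recorded in [DJS] as open even for $d=1$.

On the line, generic universal rigidity of a framework depends on more than the order of its vertices [CCNT]. For the triangular prism it is governed by the fixed points of a projective map [CCGNT]. That example is the starting point of our constructions.

### Results

The class $\exists\mathbb R\supseteq\mathrm{NP}$ consists of the problems reducible to the existential theory of the reals. The class $\forall\mathbb R$ consists of their complements. All reductions are polynomial-time many-one reductions.

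**Theorem A.** *For every fixed $d\ge1$, deciding whether a graph is generically universally rigid in $\mathbb R^d$ is $\forall\mathbb R$-complete.*

In particular the problem is coNP-hard. It is not in coNP unless $\mathrm{NP}=\exists\mathbb R$, and it is not in NP unless also $\mathrm{NP}=\mathrm{coNP}$. The hardness comes from a universality theorem.

**Theorem B.** *Let $U\subseteq(0,\infty)^m$ be defined by finitely many strict polynomial inequalities over $\mathbb Z$. There is a graph $G$ with distinguished vertices $\mathbf 0,\mathbf 1,\boldsymbol\infty,\xi_1,\dots,\xi_m$ with the following property. A generic placement of these vertices on the line extends to a generic framework of $G$ that is not universally rigid if and only if the coordinates of $(\xi_1,\dots,\xi_m)$ in the projective frame $\mathbf 0,\mathbf 1,\boldsymbol\infty$ lie in $U$. For inequalities of bounded degree, $G$ can be computed in polynomial time.*

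*Semidefinite feasibility* (SDF) asks whether $A_0+\sum_k\xi_kA_k\succeq0$ has a real solution, for given rational symmetric matrices $A_k$.

**Theorem C.** *For rational frameworks, testing universal rigidity, testing dimensional rigidity and testing super stability are each equivalent to SDF. This remains true for bipartite frameworks on the line with vertices at distinct integers.*

Whether SDF is in P is a well-known open problem. Theorem C says that extending the algorithm of [CG1] from complete bipartite graphs to all bipartite graphs is exactly that problem.

For complete bipartite graphs, [CG1] also identifies the frameworks with no nonzero PSD stress matrix, by quadric separation. For general graphs, the existence of such a framework is measured by a classical parameter.

A *weighted adjacency matrix* of a graph $\Gamma$ is a real symmetric matrix vanishing on the diagonal and on non-edges. Let $\iota(\Gamma)$ be the least possible number of nonnegative eigenvalues of such a matrix. The *inertia bound* says that the independence number satisfies $\alpha(\Gamma)\le\iota(\Gamma)$. It need not be tight [Si] and can be far from tight [KW]. The complexity of computing $\iota$ is listed as open in [GMP].

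Section 7 shows that $\iota(\overline G)\le d+1$ exactly when $G$ has a framework in $\mathbb R^d$ with no nonzero PSD stress matrix. It also shows that $\iota(\overline G)$ is the *weak maximum likelihood threshold* of $G$. This is the least number of samples for which the maximum likelihood estimate in the Gaussian graphical model of $G$ exists with positive probability (see [BDG]).

**Theorem D.** *Given $\Gamma$ and $r$, deciding whether $\iota(\Gamma)\le r$ is $\exists\mathbb R$-complete. This holds even when $r=\alpha(\Gamma)$ and a maximum independent set is given.*

Our source of hardness is the theorem of Mnëv and Shor [M, Sh]: it is $\exists\mathbb R$-complete to decide whether there are points $(x_i,y_i)$ in the plane with a prescribed nonzero orientation for every triple. Each condition has the form

$$x_iy_j+x_jy_k+x_ky_i>x_jy_i+x_ky_j+x_iy_k. \tag{1}$$

By scaling and translating, a solvable instance has a solution with all coordinates arbitrarily close to $1$.

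## 2. Lifts of frameworks on the line

A *lift* of a framework $(G,p)$ on the line assigns to each vertex a real number $v_i$ and a vector $w_i$ in a Euclidean space, so that

$$|w_i-w_j|^2=(p_i-p_j)(v_i-v_j)\qquad\text{for every edge }ij.$$

The lift is *trivial* on a set of vertices if there are vectors $\alpha,\beta$ and a real $\gamma$ such that, on that set,

$$w_i=p_i\alpha+\beta,\qquad v_i=|\alpha|^2p_i+\gamma. \tag{2}$$

If $G$ is connected and $p$ is injective, the first equation implies the second for some $\gamma$.

Lifts are essentially second-order flexes, and the next lemma is a form of the standard duality between those and stresses [CW].

**Lemma 1.** *Let $G$ be connected with $n\ge3$, and let $p$ be injective. Then $(G,p)$ is super stable if and only if every lift is trivial. For generic $p$, this is equivalent to universal rigidity.*

*Proof.* The conic condition is automatic. Every stress matrix satisfies
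$$f^T\Omega g=-\sum_{ij\in E}\Omega_{ij}(f_i-f_j)(g_i-g_j).$$
So for a lift with coordinate vectors $w^k\in\mathbb R^n$ we have $\sum_k(w^k)^T\Omega w^k=p^T\Omega v=0$. If $\Omega$ is PSD of rank $n-2$, every $w^k$ lies in $\operatorname{span}(1,p)$, and the lift is trivial.

Conversely, suppose no stress matrix is positive definite on $D=\{1,p\}^\perp$. By separation, there is a nonzero PSD matrix with range in $D$ that is orthogonal to all stress matrices. Write it as the Gram matrix of vectors $w_i$. Then $(|w_i-w_j|^2)_{ij\in E}$ is orthogonal to $(\Omega_{ij})_{ij\in E}$ for every stress matrix. The latter vectors form the orthogonal complement of the image of
$$v\mapsto\big((p_i-p_j)(v_i-v_j)\big)_{ij\in E}.$$
So some $v$ makes $(v,w)$ a lift. It is nontrivial because the $w^k$ lie in $D$ and are not all zero.

The last assertion is the stress criterion. ∎

The substitution
$$w_i\mapsto w_i-p_i\alpha-\beta,\qquad v_i\mapsto v_i-2\langle\alpha,w_i-\beta\rangle+|\alpha|^2p_i-\gamma$$
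takes lifts to lifts, preserves triviality and nontriviality, and takes (2) to zero. So a lift that is trivial on a set can be *normalized* to vanish there.

**Lemma 2.**

(a) *Every lift is trivial on a clique with distinct positions.*

(b) *A lift that vanishes at two vertices with different positions vanishes at every common neighbour.*

(c) *Every lift is trivial on a complete bipartite subgraph containing positions $p_1<p_2<p_3<p_4$ of alternating colours.*

*Proof.* (a) Suppose $\sum c_i=\sum c_ip_i=0$, with sums over the clique. Multiply the edge equations by $c_ic_j$ and sum. This gives $|\sum c_iw_i|^2=(\sum c_ip_i)(\sum c_iv_i)=0$. Hence $w$ is an affine function of $p$.

(b) Call the two vertices $1$ and $2$. At a common neighbour $i$ we have $|w_i|^2=(p_i-p_1)v_i=(p_i-p_2)v_i$. So $v_i=0$ and $w_i=0$.

(c) Computing $v_4-v_1$ in two ways gives
$$\frac{|w_4-w_1|^2}{p_4-p_1}=\sum_{k=1}^3\frac{|w_{k+1}-w_k|^2}{p_{k+1}-p_k}.$$
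This is equality in the Cauchy–Schwarz inequality, so the three vectors $(w_{k+1}-w_k)/(p_{k+1}-p_k)$ agree. Normalize the lift to vanish on these four vertices and apply (b). ∎

Suppose a lift is trivial on each of two sets, with parameters $(\alpha,\beta,\gamma)$ and $(\alpha',\beta',\gamma')$. An edge from position $s$ in the first set to position $t$ in the second imposes $\Phi(s,t)=0$, where
$$\Phi(s,t)=|s\alpha+\beta-t\alpha'-\beta'|^2-(s-t)\big(|\alpha|^2s+\gamma-|\alpha'|^2t-\gamma'\big).$$
Note that $\Phi(s,s)\ge0$. On expanding, the terms in $s^2$ and $t^2$ cancel:

$$\begin{aligned}\Phi(s,t)={}&|\alpha-\alpha'|^2st+\big(2\langle\alpha,\beta-\beta'\rangle-\gamma+\gamma'\big)s\\&-\big(2\langle\alpha',\beta-\beta'\rangle-\gamma+\gamma'\big)t+|\beta-\beta'|^2.\end{aligned}\tag{3}$$

Call a linear combination of $st,s,t,1$ *bi-affine*.

**Lemma 3.** *Let $s_1,s_2,s_3$ be distinct reals, and likewise $t_1,t_2,t_3$. The bi-affine functions vanishing at all $(s_k,t_k)$ are the multiples of one function $F$. Here $F(s,t)=0$ is the equation of the graph of the projective map with $s_k\mapsto t_k$.*

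*Proof.* The function $(s-s_2)(t-t_3)$ and its two analogues show that the three conditions are independent. The solution space is therefore one-dimensional, and it contains $F$. ∎

## 3. Arithmetic with fixed-point-free projective maps

Consider variables taking values in $\mathbb{RP}^1$. The constraint $E_\omega(a,b,c,e)$ says that $a,b,c,e$ all differ from $\omega$ and that, in an affine coordinate with $\omega$ at infinity,

$$\Delta:=(b-a)^2-4(e-a)(b-c)<0. \tag{4}$$

This condition does not depend on the choice of coordinate. It is open and projectively invariant.

When $a\ne e$ and $b\ne c$, the projective map
$$(\omega,b,c)\longmapsto(a,\omega,e)\tag{5}$$
is $s\mapsto a+(e-a)(c-b)/(s-b)$. Its fixed-point equation has discriminant $\Delta$. So the constraint says that (5) has no real fixed point.

A *system* is a finite list of such constraints, together with three distinguished variables $\mathbf0,\mathbf1,\boldsymbol\infty$ that must take distinct values. By projective invariance we may normalize these values to $0,1,\infty$. A relation is *definable* if it is a coordinate projection of the set of normalized solutions of a system. Conjunctions and projections of definable relations are definable.

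**Proposition 4.** *Every set $U$ as in Theorem B is definable. For bounded degree, a defining system can be computed in polynomial time.*

*Proof.* Write $E=E_{\boldsymbol\infty}$.

*Order.* The constraint $E(a,a,c,e)$ says that $a$ lies strictly between $c$ and $e$. Introduce $\nu$ with $0$ between $\nu$ and $1$, so that $\nu<0$. For $x\ge0$, the condition $x<y$ says that $x$ is between $\nu$ and $y$. This defines positivity, and order on nonnegative numbers.

*Midpoints.* For $a\ne b$, put $\lambda(t)=(t-a)/(b-a)$. Introduce $c_1,c_2$ strictly between $a$ and $b$, and impose
$$E(a,b,a,c_1),\qquad E(a,b,c_1,c_2),\qquad E(c_2,b,c_2,z).$$
These say respectively that
$$\lambda(c_1)>\tfrac14,\qquad \lambda(c_2)>\frac1{4(1-\lambda(c_1))},\qquad \lambda(z)>\tfrac14+\tfrac34\lambda(c_2).$$
The first two allow exactly the values $\lambda(c_2)\in(\frac13,1)$. So all three are solvable exactly when $\lambda(z)>\frac12$.

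Let $\mu(x,y)=(x+y)/2$. Taking $(a,b)=(x,y)$ or $(y,x)$ defines both $z>\mu(x,y)$ and $z<\mu(x,y)$ on the domain $0\le x<y$.

*Monotone evaluation.* Call an operation $\varphi$ on positive numbers *available* if it is continuous and increasing in each argument, and both $z>\varphi(\cdot)$ and $z<\varphi(\cdot)$ are definable. Then any inequality $T<T'$ between terms built from variables, $1$ and available operations is definable, as follows.

Give each compound subterm a new positive variable. In $T$, require it to exceed the operation applied to the variables of its arguments. In $T'$, require it to be smaller. Finally, compare the variables of $T$ and $T'$. By monotonicity, any solution has $T<T'$. By continuity, if $T<T'$ then there is a solution near the true values of the subterms.

The same procedure works for $\mu$, provided that the true arguments of every occurrence satisfy $0\le x<y$.

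*Addition.* Introduce $M>x,y,z$. Then
$$\mu\big(\mu(0,y),\mu(x,M)\big)=\frac{x+y+M}4,\qquad \mu\big(0,\mu(z,M)\big)=\frac{z+M}4,$$
and every occurrence of $\mu$ has strictly increasing arguments. Comparing the two terms in either direction shows that addition is available.

*Multiplication.* Exchanging $\mathbf0$ and $\boldsymbol\infty$ in a system replaces all normalized values by their reciprocals. So the operation $x\ast y=(x^{-1}+y^{-1})^{-1}$ is available. Since
$$(z\ast x)+(x\ast1)-x=\frac{x(z-x^2)}{(z+x)(x+1)},$$
comparing $(z\ast x)+(x\ast1)$ with $x$ shows that squaring is available. Comparing $z+z+x^2+y^2$ with $(x+y)^2$ then shows that multiplication is available.

Every strict polynomial inequality over $\mathbb Z$ can be written as $T<T'$ using only variables, $1$, addition and multiplication. Coefficients are built from their binary expansions. Each operation costs a bounded number of constraints. ∎

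## 4. Proof of Theorem B

### The graph

Take a system defining $U$, with at least one constraint. We may assume that in every constraint $\omega,b,c$ are three different variables, and so are $a,\omega,e$. Otherwise the system has no solution, and a complete graph will do.

For each constraint $E_\omega(a,b,c,e)$ take a triangular prism, that is, two triangles joined by a matching. Assign the *anchors* $\omega,b,c$ to the vertices of the first triangle. Assign the anchors $a,\omega,e$, in this order, to their partners in the second triangle.

List the prisms in any order. Between each two consecutive prisms put a *connector*: a new vertex adjacent to one vertex of each. Give each connector a new, unconstrained variable as its anchor. Let $H$ be the connected graph formed by the prisms and connectors.

The graph $G$ consists of $H$, a clique on all the variables (the *base*), and an edge from each vertex of $H$ to its anchor.

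Given a generic framework of $G$ on the line and a vertex $i$ of $H$, write $y_i$ for its position and $x_i$ for the position of its anchor. By Lemma 2(a), every lift can be normalized to vanish on the base. The anchor edges then say $|w_i|^2=(y_i-x_i)v_i$. Substituting this into the equations for the edges of $H$, we find that normalized lifts are exactly the solutions of

$$2\langle w_i,w_j\rangle=v_i(y_j-x_i)+v_j(y_i-x_j)\qquad\text{for } i=j\text{ and for }ij\in E(H).\tag{6}$$

By Lemma 1, the framework fails to be universally rigid exactly when (6) has a nonzero solution.

### A nonzero solution forces all the constraints

Suppose (6) has a nonzero solution. If some $v_i=0$, then $w_i=0$. Each neighbour of $i$ in $H$ is also adjacent to the base, so Lemma 2(b) and the connectedness of $H$ would make the whole lift vanish. Hence all $v_i\ne0$.

The key step is an inversion. Put
$$w_i'=w_i/v_i,\qquad v_i'=-1/v_i.$$
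For an edge $ij$ of $H$, equation (6) gives
$$|w_i'-w_j'|^2=\frac{y_i-x_i}{v_i}+\frac{y_j-x_j}{v_j}-\frac{y_j-x_i}{v_j}-\frac{y_i-x_j}{v_i}=(x_i-x_j)(v_i'-v_j').$$
Thus $(v',w')$ is a lift of the non-generic framework $(H,x)$, in which every vertex sits at its anchor. The true positions are recovered from this lift by

$$y_i=x_i-|w_i'|^2/v_i'.\tag{7}$$

Suppose some constraint fails. We first check that $\Delta\neq0$. The polynomial (4) is nonzero even if some of its variables are repeated. Indeed, if $a$ and $b$ are different variables, it is nonzero modulo $4$. If they are the same variable, it equals $-4(e-a)(b-c)$. In the coordinate $t\mapsto1/(t-\omega)$, the variables other than $\omega$ have algebraically independent values. So $\Delta\ne0$, and hence $\Delta>0$.

The map (5) therefore has two distinct real fixed points. If $F$ is its bi-affine equation, then $F(s,s)$ takes both signs.

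The lift $(v',w')$ is trivial on each triangle of the corresponding prism, by Lemma 2(a). By Lemma 3, the function $\Phi$ of these two triangles is a multiple of $F$. Since $\Phi(s,s)\ge0$, we get $\Phi=0$. By (3), the two triangles have the same parameters $\alpha,\beta,\gamma$.

Each triangle has a vertex anchored at $\omega$. These two vertices now have equal values of $x$, $v'$ and $w'$. By (7) they have the same position $y$, contradicting genericity. So every constraint holds, and the distinguished vertices have coordinates in $U$.

### Satisfying the constraints gives a nonzero solution

Start with a generic placement of the distinguished vertices with coordinates in $U$. Extend it to a solution of the system. Solutions form an open set, so we may take the added values finite and the whole assignment generic. Every remaining position will be chosen from a nonempty open set, so genericity can be maintained throughout.

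*One prism.* Let $s_k$ and $t_k$, for $k=1,2,3$, be the anchor positions of its two triangles. Identify a bi-affine function with a $2\times2$ matrix by $A(s,t)=\hat s^TA\hat t$, where $\hat s=(s,1)^T$. The map $s_k\mapsto t_k$ has no fixed point in $\mathbb{RP}^1$. So we may choose the sign of its equation $F$ so that $F+F^T\succ0$.

Place the first triangle at any points $y_k$ close enough to $t_k$. Place the second at any points $\tilde y_k$ close enough to $s_k$. The three linear conditions in Lemma 3 are independent, so there are $A$ close to $F$ and $B$ close to $F^T$ with
$$A(s_k,y_k)=0,\qquad B(t_k,\tilde y_k)=0.$$
Put $C=A+B^T-2F$, which is close to zero. Then
$$\Sigma=\begin{pmatrix}A+A^T&C\\C^T&B+B^T\end{pmatrix}\succ0.$$

Give $\mathbb R^4$ the inner product $\frac12\Sigma$. For a vertex $i$ of the first triangle, put $u_i=(\hat x_i,0)$ and $\ell_i=A(x_i,\cdot)$. For a vertex of the second, put $u_i=(0,\hat x_i)$ and $\ell_i=B(x_i,\cdot)$. Then
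$$2\langle u_i,u_j\rangle=\ell_i(x_j)+\ell_j(x_i)$$
for $i=j$ and for every edge of the prism. On the matching edges this uses $F(s_k,t_k)=0$.

The matrices $A$ and $B$ are invertible, so $\ell_i$ is a nonzero affine function. It vanishes at the position $y_i$ of $i$. Hence $\ell_i(t)=(y_i-t)/v_i$ for some $v_i\ne0$. The vectors $w_i=v_iu_i$ now solve (6) on the prism.

*Connectors.* For a connector $h$ on its own, (6) is solved by $v_h=y_h-x_h$ and any $w_h$ of length $|v_h|$.

Put the solutions for the different prisms and connectors in mutually orthogonal spaces. It remains to make the right side of (6) vanish on each edge at a connector. Each $v_i$ has the sign of $y_i-x_i$. So the two terms on the right of (6) have opposite signs when
$$\sigma_{ij}:=(y_i-x_i)(y_j-x_j)(y_j-x_i)(y_i-x_j)<0.$$

Let $h$ be a connector with neighbours $i,j$ in $H$. Take $y_h$ near $x_i$ and $x_h$ near $y_j$. The factors $y_h-x_h$ and $y_i-x_h$ then have fixed signs. Choose $y_h\ne x_j$ on the side of $x_i$ that gives $\sigma_{ih}<0$. Then choose $x_h$ on the side of $y_j$ that gives $\sigma_{hj}<0$.

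The solution on any one prism or connector can be rescaled by $(v,w)\mapsto(\tau v,\sqrt\tau\,w)$ with $\tau>0$. These pieces are arranged in a path. Rescale them in order so that the two terms cancel on every connecting edge. The result is a nonzero solution of (6). This proves Theorem B. ∎

## 5. Proof of Theorem A

### Hardness

Apply Theorem B to the positive solutions of an instance of (1). The resulting graph is generically universally rigid on the line exactly when the instance has no solution. This proves hardness for $d=1$. Higher dimensions follow by the standard coning argument.

**Lemma 5.** *Let $G$ have at least $d+2$ vertices, and form $G^*$ by adding a vertex $0$ adjacent to all others. Then $G$ is generically universally rigid in $\mathbb R^d$ if and only if $G^*$ is so in $\mathbb R^{d+1}$.*

*Proof.* For a configuration $q$ of $G^*$, write $q_i-q_0=h_i\hat p_i$ with $h_i\in\mathbb R$ and $p_i\in\mathbb R^d$. The change of variables $q\leftrightarrow(p,h,q_0)$ is birational over $\mathbb Q$. So a generic $q$ gives a generic $p$, and every generic $p$ arises in this way.

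The map $(c_0,c_1,\dots,c_n)\mapsto(h_1c_1,\dots,h_nc_n)$ is an isomorphism from the affine dependencies of $q$ to those of $p$. A PSD stress matrix of the rank required by the stress criterion is a matrix $\sum_kc^k(c^k)^T$ that vanishes on non-edges, where the $c^k$ span the affine dependencies. The two graphs have the same non-edges, so the isomorphism carries such matrices to one another. Apply the stress criterion. ∎

### Membership

We use Koiran's method for generic quantifiers [K]. Let $N=dn$, and let $X\subseteq\mathbb R^N$ be the set of configurations that are not universally rigid. It is defined by an existential formula of polynomial size, since a second framework can be sought in $\mathbb R^n$. As $X$ is semialgebraic over $\mathbb Q$, it contains a generic point exactly when it has nonempty interior.

Call a quantity *moderate* if it is at most $2^{\mathrm{poly}(n)}$. We use the following consequence of effective quantifier elimination [BPR, Ch. 14]. Suppose an existential formula has polynomially many variables, and its polynomials have moderate number, degrees and coefficient lengths. Then the boundary of the set it defines lies in the zero set of a nonzero integer polynomial of moderate degree and coefficient length. (Take the product of the nonzero polynomials in the equivalent quantifier-free formula.) Let $g$ be such a polynomial for $X$.

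Call $(z_1,\dots,z_{N+2})\in(\mathbb R^N)^{N+2}$ *bad* if there are $p$ and $\varepsilon>0$ with $g(p+\varepsilon z_k)=0$ for all $k$. The bad tuples form a set of dimension at most
$$(N+1)+(N+2)(N-1)<N(N+2).$$
This set has empty interior, so it lies in the zero set of another nonzero integer polynomial $g'$ of moderate degree and coefficient length.

Let $z$ be the tuple whose $j$-th coordinate is $2^{2^{jL}}$, where $L$ is a sufficiently large polynomial in $n$. Then $g'(z)\ne0$. Indeed, substituting $T^{2^{(j-1)L}}$ for the $j$-th variable keeps the monomials of $g'$ distinct, and $T=2^{2^L}$ exceeds the Cauchy bound on the roots. So $z$ is not bad.

It follows that $X$ has nonempty interior if and only if
$$\exists p\ \exists\varepsilon>0:\quad p+\varepsilon z_k\in X\ \text{ for all }k,$$
because one of these points must avoid the boundary of $X$. The coordinates of $z$ can be specified by repeated squaring. So this is an existential sentence of polynomial size. ∎

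## 6. Proof of Theorem C

Ramana's theorem of the alternative [R] turns an SDF instance, in polynomial time, into one that is feasible exactly when the original is not. So SDF is equivalent to its complement.

### Reductions to SDF

Let $\Pi$ be the orthogonal projection onto $\ker\hat P^T$. The conic condition is tested by linear algebra. The other requirement for super stability says that some stress matrix satisfies $\Omega\succeq\Pi$, which is an SDF instance.

The framework fails to be dimensionally rigid exactly when there are $X\succeq0$ and $\lambda\ge0$ with
$$\operatorname{tr}(\Pi X)=1,\qquad X_{ii}+X_{jj}-2X_{ij}=\lambda|p_i-p_j|^2\quad(ij\in E).$$
In one direction, scale the Gram matrix of a higher-dimensional realization. In the other, let $X_0$ be the Gram matrix of $p$. Then $(X+X_0)/(1+\lambda)$ is the Gram matrix of a higher-dimensional realization.

Finally, universal rigidity is equivalent to dimensional rigidity together with the conic condition [A].

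### Reduction from SDF

We construct a framework that is super stable if a given instance is infeasible, and is not dimensionally rigid if it is feasible. This handles all three problems at once.

**Step 1: prescribed inner products.** This step is elementary. A related equivalence for Max-Cut relaxations appears in [BCN], and we make no priority claim for it.

A feasible instance has a solution with all $|\xi_k|\le2^{2^L}$, where $L$ is polynomial in the input size [PK]. Replace the instance by
$$t_LA_0+\sum_k\xi_kA_k\succeq0,\qquad\begin{pmatrix}t_{j+1}&t_j\\t_j&1\end{pmatrix}\succeq0\quad(0\le j<L),$$
with $t_0=\frac12$. These conditions force $t_L>0$ and allow $t_j=2^{-2^j}$. So we may assume that our instance $A(\xi)\succeq0$, if feasible, has a solution in $[-1,1]^m$.

Choose a rational $\rho>0$ exceeding all diagonal entries of $A(\xi)$ on this cube. Let $D(\xi)$ be the diagonal matrix with entries $\rho-A_{ii}(\xi)$. The matrix
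$$B(\xi)=\frac1\rho\begin{pmatrix}D+A&D-A\\D-A&D+A\end{pmatrix}$$
has unit diagonal. It is PSD exactly when $A$ and $D$ are. Write $B_{ij}(\xi)=b_{ij}+\sum_kc_{ijk}\xi_k$.

Ask for unit vectors $u_i,a_k,a_k'$ that are pairwise orthogonal, except that the products $\langle u_i,u_j\rangle$ and $\xi_k:=\langle a_k,a_k'\rangle$ are left free. For $i<j$, also ask for the vectors
$$g_{ij}=u_i-\sum_kc_{ijk}a_k,\qquad h_j=u_j+\sum_ka_k'.$$
Each is a combination of orthonormal vectors. So it is forced by prescribing its squared norm and its inner products with those vectors.

Finally, prescribe $\langle g_{ij},h_j\rangle=b_{ij}$. This says $\langle u_i,u_j\rangle=B_{ij}(\xi)$. So the vectors exist exactly when the SDF instance is feasible.

**Step 2: bipartite distances.** Add the origin as a point. The prescriptions become rational squared distances on the edges of a connected graph. If one of them is negative, the instance is infeasible, and we output the four-cycle of Lemma 2(c).

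To force two points $u^+,u^-$ to coincide, add points $z_1,\dots,z_4$ and the edges
$$z_1z_2,\ z_2z_3,\ z_3z_4,\ z_1z_4,\ u^+z_2,\ u^+z_4,\ u^-z_1,\ u^-z_3,$$
with the lengths they have when $z_k=k$ and $u^\pm=0$. Equality in the triangle inequality forces this configuration up to congruence. The gadget is bipartite, with $u^+$ and $u^-$ on opposite sides.

Replace every point $u$ by such a pair. Replace an edge $uv$ of positive length by $u^+v^-$. Replace an edge of length zero by another copy of the gadget, between $u^+$ and $v^-$.

We obtain a connected bipartite graph $\Gamma$ with positive rational squared lengths $\delta_{uv}$. They are realizable in some Euclidean space exactly when the SDF instance is feasible.

**Step 3: a framework on the line.** Give the vertices $u$ of $\Gamma$ distinct positive integers $c_u$. For each $u$ create two sets of vertices $R_u$ and $S_u$, called *rods*, which share a single vertex at position $c_u$.

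To *link* one rod to another along a function $f$, choose three values of $s$. For each value, add a vertex at $s$ to the first rod, add a vertex at $f(s)$ to the second, and join them by an edge. For every edge $uv$ of $\Gamma$, with $\delta=\delta_{uv}$, link

- $R_u$ to $R_v$ along $f(s)=-\delta/s$;
- $S_u$ to $R_v$ along $f(s)=s-c_u-\delta/c_u$;
- $S_v$ to $R_u$ along $f(s)=s-c_v-\delta/c_v$.

These functions are injective and have no real fixed points. So we can greedily choose polynomially bounded positive integers $s$ that keep all positions distinct.

Give the two ends of each linking edge opposite colours, and colour the shared vertices arbitrarily. Add four vertices of alternating colours to each rod, at unused integer positions. Make every rod a complete bipartite graph. The resulting framework is connected and bipartite, with distinct rational positions. Clearing denominators at the end makes them integers.

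*Suppose $\Gamma$ is realizable.* Choose points $z_u$ with $|z_u-z_v|^2=2\delta_{uv}$ on edges. Choose two orthonormal vectors orthogonal to all the $z_u$, one for each side of $\Gamma$. Let $e_u$ be the vector for the side of $u$, and let $\bar e_u$ be the other. Map the vertex at position $s$ of each rod as follows:
$$R_u:\ s\mapsto z_u+se_u,\qquad S_u:\ s\mapsto z_u+c_ue_u+(s-c_u)\bar e_u.$$
These maps are isometric on each rod and agree at shared vertices. They also preserve the linking edges, because
$$2\delta+s^2+t^2=(s-t)^2\quad\text{when }st=-\delta,$$
$$2\delta+c^2+(s-t-c)^2=(s-t)^2\quad\text{when }s-t=c+\delta/c.$$
The image is not collinear. So the framework is not dimensionally rigid.

*Suppose $\Gamma$ is not realizable.* Take any lift. By Lemma 2(c) it is trivial on every rod. Apply (3) and Lemma 3 to each link.

For a link along a translation, $\Phi$ has no $st$ term. So the two rods have the same $\alpha$. Hence $S_u$ and all the rods $R_v$ with $v$ adjacent to $u$ share one value of $\alpha$. By connectedness, the rods $R_u$ have a common value $\alpha$ on one side of $\Gamma$ and a common value $\alpha'$ on the other.

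Put $\tau=|\alpha-\alpha'|^2$. For the link between $R_u$ and $R_v$ we have $\Phi=\tau(st+\delta_{uv})$, and therefore
$$|\beta_u-\beta_v|^2=\tau\delta_{uv}.$$
If $\tau>0$, the points $\beta_u/\sqrt\tau$ would realize $\Gamma$. So $\tau=0$, and by (3) all the rods $R_u$ have the same $(\alpha,\beta,\gamma)$. Each $S_u$ has this $\alpha$ and shares a vertex with $R_u$, so it has the same parameters too.

Thus every lift is trivial, and the framework is super stable by Lemma 1. ∎

## 7. Proof of Theorem D

### Interpretations and membership

A symmetric $n\times n$ matrix $A$ has at most $r$ nonnegative eigenvalues exactly when $XX^T-A\succ0$ for some $n\times r$ matrix $X$. Indeed, this inequality makes $A$ negative definite on $\ker X^T$. Conversely, take as columns of $X$ large multiples of the top $r$ eigenvectors.

After scaling, the inequality can be written $XX^T-A=I+YY^T$. So the problem lies in $\exists\mathbb R$.

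By Dempster's criterion [D], the maximum likelihood estimate for $G$ and samples $X$ exists exactly when $XX^T-A\succ0$ for some weighted adjacency matrix $A$ of $\overline G$. This condition is open in $X$. So $\iota(\overline G)$ is the weak maximum likelihood threshold.

By perturbing $X$ and rescaling its rows, with the corresponding congruence of $A$, we may assume $X=\hat P$ for a framework in $\mathbb R^{r-1}$. By separation, some $A$ is negative definite on $\ker\hat P^T$ exactly when there is no nonzero PSD stress matrix. This gives the interpretation by stresses.

### From graphs to tests on a matrix

Call a square matrix $N$ *good* if $SNT$ has positive definite symmetric part for some real diagonal matrices $S,T$. This is diagonal stability, up to signs. It is an open condition, invariant under nonzero scalings of rows and columns. A matrix with positive definite symmetric part has positive diagonal and positive determinant. So every good matrix satisfies

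$$\det N\Big/\prod_iN_{ii}>0.\tag{8}$$

For a $2\times2$ matrix, (8) says $N_{12}N_{21}/(N_{11}N_{22})<1$, and this is also sufficient. To see this, scale the diagonal to $1$ and choose $\lambda>0$ with $|\lambda N_{12}+N_{21}/\lambda|<2$.

A *test* on an unknown $r\times r$ matrix $M$ specifies distinct rows $\rho_1,\dots,\rho_k$ and distinct columns $\kappa_1,\dots,\kappa_k$. It requires the matrix $(M_{\rho_i\kappa_j})_{i,j}$ to be good.

**Lemma 6.** *From a list of tests one can construct, in polynomial time, a graph $\Gamma$ with $\alpha(\Gamma)=r$, such that $\iota(\Gamma)\le r$ if and only if some real matrix passes all the tests.*

*Proof.* Start with a complete bipartite graph between $r$ row vertices and $r$ column vertices. For each test add $k$ pairwise non-adjacent vertices, and join the $i$-th to $\rho_i$ and $\kappa_i$. Join any two added vertices that belong to different tests.

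An independent set meets at most one test, and cannot contain both a row and a column. If it has $j$ test vertices, it avoids $j$ rows and $j$ columns. So $\alpha(\Gamma)=r$, and the rows form a maximum independent set.

On the row and column vertices, a weighted adjacency matrix has the form $\left(\begin{smallmatrix}0&K\\K^T&0\end{smallmatrix}\right)$. This block has $2r-\operatorname{rank}K$ nonnegative eigenvalues. So the whole matrix has at most $r$ nonnegative eigenvalues exactly when $K$ is invertible and the Schur complement of this block is negative definite.

Put $M=(K^{-1})^T$. The diagonal block of the Schur complement belonging to a test is $-SNT-(SNT)^T$. Here $N$ is the tested submatrix of $M$, and the diagonal matrices $S,T$ hold the weights of the edges from the test to its rows and columns. The blocks between different tests are arbitrary and can be made zero.

Hence $\iota(\Gamma)\le r$ exactly when some invertible $M$ passes all the tests. By openness, invertibility can be dropped. ∎

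### Encoding the inequalities

By openness and scaling, we may restrict to matrices $M$ with no zero entries whose row $0$ and column $0$ consist of ones. We add fresh rows and columns as needed, and pad to a square matrix at the end. All entries named below lie outside row $0$.

*Signs.* Let $x,y$ be entries in the same row, or in the same column other than column $0$. A $2\times2$ test using row $0$ or column $0$ imposes $x/y<1$. Imposing also $y/x<1$ says exactly that $x$ and $y$ have opposite signs.

So we can force an entry to be negative by comparing it with the $1$ in its row. Using a spare column of negative entries, we can also force an entry to be positive. From now on every entry in use has a prescribed sign.

*Order.* We can impose $|x|<|y|$ on any two entries, including the constant $1$. If they have the same sign, compare them directly when they share a row. Otherwise pass through the two entries of a fresh column that lie in their rows.

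If they have opposite signs, take a fresh block $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$, where $b,c$ have the sign of $x$ and $a,e$ have the sign of $y$. Test the block, which gives $bc<ae$. Impose $|x|<|b|,|c|$ and $|a|,|e|<|y|$.

In what follows, $x,y,z,u$ are positive entries.

*Products.* Test a fresh positive block as above, and impose $x<b$, $y<c$, $a<z$, $e<u$. This expresses $xy<zu$. Using the constant $1$, we get both $z>xy$ and $z<xy$.

*Sums.* We use the two templates
$$N^+=\begin{pmatrix}z&-x&-y\\-1&1&0\\-1&0&1\end{pmatrix},\qquad N^-=\begin{pmatrix}1&1&0\\-y&x&-z\\1&0&1\end{pmatrix}.$$
In each case we test a fresh $3\times3$ block $N$, and write $n_{ij}=|N_{ij}|$.

To express $z>x+y$, make the diagonal positive and all other entries negative. Impose
$$n_{11}<z,\quad n_{12}>x,\quad n_{13}>y,\quad n_{21},n_{31}>1,\quad n_{22},n_{33}<1.$$
Every term of $\det N$ except the diagonal one is negative. So (8) gives
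$$z>n_{11}>\frac{n_{12}n_{21}}{n_{22}}+\frac{n_{13}n_{31}}{n_{33}}>x+y.$$
Conversely, if $z>x+y$, then $N^+\operatorname{diag}(1,1/x,1/y)$ is symmetric and positive definite. A small perturbation of $N^+$ then meets all the requirements.

To express $z<x+y$, make $N_{21},N_{23},N_{32}$ negative and all other entries positive. Impose
$$n_{22}<x,\quad n_{21}<y,\quad n_{23}>z,\quad n_{11},n_{33}<1,\quad n_{12},n_{31}>1.$$
Also impose $n_{13}n_{21}<n_{11}n_{23}$, which is a $2\times2$ test. We have
$$\det N=n_{11}n_{22}n_{33}+n_{12}n_{21}n_{33}-n_{12}n_{23}n_{31}-n_{13}n_{22}n_{31}-n_{32}(n_{11}n_{23}-n_{13}n_{21}).$$
So (8) gives
$$z<n_{23}n_{31}<\frac{n_{11}}{n_{12}}\,n_{22}n_{33}+n_{21}n_{33}<x+y.$$
Conversely, the sum of $\operatorname{diag}(x,1,z)N^-$ and its transpose is
$$\begin{pmatrix}2x&x-y&z\\x-y&2x&-z\\z&-z&2z\end{pmatrix}.$$
The Schur complement of its last diagonal entry has eigenvalues $3x-y$ and $x+y-z$. So if $z<x+y$ and $y<3x$, a small perturbation of $N^-$ meets all the requirements.

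Now encode an instance of (1) by the monotone evaluation of Section 3, adding the three monomials on each side from left to right. Any matrix passing the tests yields a solution of (1).

Conversely, a solvable instance has a solution with all coordinates close to $1$. Every addition then has first argument close to $1$ or $2$ and second argument close to $1$. So the side condition $y<3x$ holds, and all the tests can be passed. Lemma 6 completes the proof. ∎

In Theorem D the number $r$ is part of the input. We do not determine the complexity for fixed $r$, or that of the ordinary (almost sure) maximum likelihood threshold.
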